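# Survival and Extinction in Mixtures of Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a one-dimensional cellular automaton whose patterns spread at both ends keeps a positive density when a small amount of the null rule is mixed into it. The number of states and the range are arbitrary. Among the elementary rules exactly 48, including the Class IV rules 54 and 110, survive from a single particle under every small admixture of quiescent rules. For mixtures with the null rule we decide whether a phase transition exists for 126 of the 128 quiescent elementary rules. This proves all the transitions found numerically by Fatès for these mixtures.

## 1 Introduction

A cellular automaton (CA) updates all sites of a lattice at once by one local rule. Wolfram [1] sorted the one-dimensional rules into four classes, of which Class II is periodic, Class III chaotic and Class IV complex. Kayama, Anada and Imamura [2] attached to each elementary (2-state, 3-neighbor) rule a *characteristic function*. This is a convex combination of rule functions, and it can be run as a stochastic CA. From simulations they concluded that Class IV lies between Classes II and III, and that mixtures of those two classes imitate it. A simulation cannot show, however, whether the activity of a mixture is permanent or transient.

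Fatès [3] later simulated the mixtures of every elementary rule with the null rule and listed those with a transition to positive density. Cirillo, Nardi and Spitoni [4] studied this list by a mean-field approximation and proved lower bounds on the critical points. Such approximations can fail for mixtures [5]. Proofs of survival are scarce because most rules are not monotone, so that Toom's stability theorem [6] does not apply. The closest earlier result is due to Bramson and Neuhauser [7]. They proved survival with positive density for small random perturbations of a class of 2-state nearest-neighbor rules containing rule 90, and Bérard [8] adapted their method to a coupling problem. The cases covered by [6] and [7] are not claimed as new here.

We give a deterministic condition that implies survival for any number of states and any range (Theorem 1). For elementary rules the condition is also necessary for survival from a single particle, and it gives survival for every direction of perturbation (Theorem 2). We then classify the mixtures with the null rule, leaving only rule 106 and its reflection open (Theorem 3). As in [7], we follow the edges of vacant regions and compare with oriented percolation [9]. The new steps are a renewal estimate, which controls edges for times exponentially long in a power of the inverse noise, and a proof that noise on a single neighborhood word prevents the sudden disappearance of large patterns. The recursion over scales is in the spirit of Gács [10].

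## 2 Survival of Mixtures

Configurations are elements of $S^{\mathbb Z}$, where $S$ is finite and contains $0$. A site is *vacant* if its value is $0$, and otherwise it holds a *particle*. A stochastic rule updates the sites independently, with probabilities that depend on a finite neighborhood. We always assume that a vacant neighborhood produces a vacant site.

In the elementary case such a rule is a characteristic function $p:\{0,1\}^3\to[0,1]$ with $p(000)=0$, where $p(w)$ is the probability of the output $1$. These functions are the convex combinations of the rule functions $f_R$ with even Wolfram number $R$. The mixture of $f$ with the null rule is $\lambda f$.

Let $X_t$ be the configuration at time $t$, and put
$$\rho_t=P(X_t(0)\ne0),\qquad a_t=\sup_xP_x(X_t(0)\neq0).$$
A rule *survives* from $x$ if $P_x(X_t\ne0\text{ for all }t)>0$. It is *persistent* if $\liminf\rho_t>0$ for every shift-invariant initial law of full support. Limits of time averages are then stationary laws of positive density. It is *extinct* if $a_t$ decays exponentially.

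A deterministic CA $F$ is *spreading* if there is a real $v$ with the following two properties.

- If $x$ has its leftmost particle at $0$, then some $F^tx$, $t\ge1$, has a particle at a site $<vt$.
- If $x$ has its rightmost particle at $0$, then some $F^tx$, $t\geq1$, has a particle at a site $>vt$.

Examples are the quiescent rules that are permutive in two distinct extreme variables, and the quiescent positively expansive rules.

**Theorem 1.** *Let $F$ be spreading. There are $\varepsilon_0,c>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$. Suppose that, on every neighborhood word of $F$, a stochastic rule gives the value of $F$ with probability at least $1-\varepsilon$ and the value $0$ with probability at least $\exp(-\varepsilon^{-1/6})$. Then it is persistent, and it survives from every finite nonzero configuration with probability at least $1-\varepsilon^c$.*

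In particular this applies to the mixture of $F$ with the null rule. For elementary rules the lower bound on the probability of $0$ can be removed. We distinguish two types of even rules, each with its *edge words*.

| Type | Condition | Edge words | Rules |
|---|---|---|---|
| I | $f(001)=f(100)=1$ | 001, 100 | 32 rules, including 18, 22, 30, 54, 90, 150 |
| II | $f(001)=f(010)=f(110)=1$, $f(100)=0$ | 001, 010, 110 | 70, 78, 102, 110, 198, 206, 230, 238 |

Let $\mathcal S$ consist of these rules and the reflections of type II, with reflected edge words. It has 48 elements.

**Theorem 2.** *For an even elementary rule $f$ the following are equivalent.*

*(a) $f\in\mathcal S$.*

*(b) $f$ is spreading.*

*(c) $\lambda f$ survives from a single particle for some $\lambda<1$.*

*(d) Every characteristic function close enough to $f$ survives from a single particle.*

*Moreover, let $p$ be close enough to $f\in\mathcal S$, and let $\eta$ be the maximum of $1-p(w)$ over the edge words. Then $p$ survives from every finite nonzero configuration with probability at least $1-\eta^c$, for a constant $c>0$. If $\eta>0$, then $p$ is persistent.*

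**Theorem 3.** *If $f$ is one of the 52 rules in $\mathcal S\cup\{202,216,234,248\}$, then $\lambda f$ is extinct for $\lambda\le\frac12$ and persistent for all $\lambda<1$ close to $1$. If $f$ is any other even rule except 106 and 120, then $\lambda f$ is extinct for every $\lambda<1$.*

### A criterion for survival

We first treat a process of the form
$$X_{t+1}(i)=\phi\big(X_t|_{[i-r,i+r]},\,U_t|_{[i-r,i+r]}\big),$$
where the $U_t(i)$ are independent and identically distributed, and $\phi=0$ when its first argument is vacant. Particles therefore advance by at most $r$ sites per step. A particle is a *left edge* if the $2r$ sites on its left are vacant, and right edges are defined likewise. We make two assumptions, for every initial configuration.

**(E)** If $z$ is a left edge of $X_0$, then $X_1$ has a particle in $[z-r,z-1]$ with probability at least $1-\eta$. The same holds for a right edge and $[z+1,z+r]$.

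**(A)** With probability at least $\kappa$, the interval $[1,b]$ contains $2r$ consecutive vacant sites at time $k$, or contains a particle at time $k+1$.

Let $d_t\in[0,\infty]$ be the distance from the origin to the nearest particle of $X_t$. The positive constants $C,c$ depend only on $r,k,b\geq1$ and may change from line to line.

**Proposition.** *Assume (E) and (A), with $\eta$ small and $\exp(-\eta^{-1/5})\le\kappa\le\eta$. If $X_0$ has a particle at $0$ with $2rk$ vacant sites on its left, then*
$$P(d_t\le C\kappa^{-2})\ge1-\eta^c\qquad\text{for all }t.$$

The proof takes five lemmas, and the first three use only (E). Put
$$q(T)=\sup\{P_x(X_T=0):x\text{ finite and nonzero}\},\qquad \delta_T=\eta+q(T).$$
Both are nondecreasing in $T$. For an integer $m$, call step $t$ *eligible* if $d_t<\infty$ and $X_t$ has an edge $z$ with $|z|\le d_t+m/4$. An eligible step is an *$m$-collapse* if $d_{t+1}\ge d_t+m$.

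**Lemma 1.** *If $m\ge16r$ and $\delta_T\le\frac12$, the expected number of $m$-collapses in the first $T$ steps is at most $2\delta_T(1+32rT/m)$, for every initial configuration.*

*Proof.* Let $16r\tau\le m$. We first show that a collapse occurs in the first $\tau$ steps with probability at most $\delta_\tau$.

At each eligible step choose an edge $z$ as in the definition, by a fixed rule. Let $E_t$ be the event that step $t$ is eligible and $X_{t+1}$ vanishes on
$$\{i:\ d_t+m/2\le|i|<d_t+m\}.$$
Every collapse implies $E_t$. Let $G_t$ be the event that $X_{t+1}$ has a particle within distance $r$ of $z$. Since $m>12r$, the events $E_t$ and $G_t$ depend on disjoint sets of variables $U_t(i)$, so they are independent given the past. Hence, if $s$ is the first time at which $E_s$ occurs, (E) gives
$$P(s<\tau,\ G_s\text{ fails})\le\eta.$$

If $G_s$ holds, the restriction $y$ of $X_{s+1}$ to $\{|i|<d_s+m/2\}$ is finite and nonzero. Run $y$ with the same variables $U$. For $\tau$ steps its particles stay in $\{|i|<d_s+9m/16\}$, and it agrees with $X$ on $\{|i|<d_s+15m/16\}$. With conditional probability at least $1-q(\tau)$ it stays alive during these steps. In that case, for $s\le t<\tau$,
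$$d_{t+1}<d_s+9m/16,\qquad d_t\ge d_s-m/16,$$
and no collapse occurs. This proves the bound $\delta_\tau$.

Now take $\tau=\min(T,\lfloor m/16r\rfloor)$. By the strong Markov property, the expected number of collapses in $\tau$ steps is at most $\delta_T/(1-\delta_T)\le2\delta_T$. At most $1+32rT/m$ such periods cover $T$ steps. ∎

Define the *delay* by $J_t=(d_{t+1}-d_t+1)^+$ if $r<d_t<\infty$, and by $J_t=0$ otherwise.

**Lemma 2.** *For every initial configuration,*
$$P\Big(\sum_{t<T}J_t\ge T/8\Big)\le\varphi(T):=C\delta_T\log(2T).$$

*Proof.* We may assume $\delta_T\le\frac12$. When $r<d_t<\infty$, the nearest particle is an edge facing the origin. So $P(J_t>0)\le\eta$, and $J_t>m$ implies an $m$-collapse. By Lemma 1,
$$E\sum_{t<T}\min(J_t,T)=\sum_{m=0}^{T-1}E\,\#\{t<T:J_t>m\}\le16r\eta T+\sum_{16r\le m<T}2\delta_T\Big(1+\frac{32rT}{m}\Big).$$
The right side is at most $C\delta_TT\log(2T)$. Markov's inequality finishes the proof. ∎

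Lemma 2 bounds delays in terms of deaths. We now bound deaths by the square of the delay probability.

**Lemma 3.** *If $\eta$ is small and $\log_2T\le\eta^{-1/4}$, then $q(T)\le C\eta$.*

*Proof.* Let $X_0$ be finite, with extreme particles $\ell\le\ell'$. Apply Lemma 2 for $\tau$ steps with the origin placed at $\ell-r\tau-r-1$. Then $d_t>r$ throughout, and $d_t$ is the position of the leftmost particle. So $X_\tau$ has a particle in $[\ell-r\tau,\ell-\tau/2]$, except with probability $\varphi=\varphi(\tau)$. In the same way it has one in $[\ell'+\tau/2,\ell'+r\tau]$, except with probability $\varphi$.

If $\ell'-\ell>2r\tau$, these two events depend on disjoint sets of variables. Death within $\tau$ steps thus has probability at most $\varphi$ in general, and at most $\varphi^2$ if the diameter exceeds $2r\tau$.

Put $N=2r+1$. After $N$ periods of length $\tau$, a finite nonzero configuration has diameter at least $N\tau$, except with probability $2N\varphi$. Conditioning at times $t-N\tau$ and $t$, we get for $t\ge N\tau$
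$$P(X_t\ne0,\ X_{t+\tau}=0)\le2N\varphi\cdot\varphi+\varphi^2.$$
Therefore
$$q(2N\tau)\le q(N\tau)+N(2N+1)\,\varphi(\tau)^2.\tag{1}$$

By (E), $q(N)\le N\eta$. Suppose that $q(N2^i)\le(N+1)\eta$ for all $i<j$. Then $\varphi(2^i)\le C\eta(i+1)$ for these $i$, and (1) gives
$$q(N2^j)\le N\eta+C\eta^2j^3.$$
This is at most $(N+1)\eta$ when $j\le\eta^{-1/4}+1$ and $\eta$ is small. The lemma follows by induction. ∎

From now on $M=\lceil\kappa^{-2}\rceil$, $L=16M$ and $T=4L$. Then $\log T\le C\eta^{-1/5}$, so Lemma 3 applies.

**Lemma 4.** *For every initial configuration, $P(d_k\le3L,\ d_{k+T}>L)\le C\eta^{4/5}$.*

*Proof.* We exclude three events concerning the steps $k\le t<k+T$.

1. The total delay is at least $L/2$. By Lemmas 2 and 3 this has probability at most $C\eta^{4/5}$.
2. There is an $(L/4)$-collapse. By Lemmas 1 and 3 this has probability at most $C\eta$.
3. For some $t$, the interval $[-M,M]$ contains no $2r$ consecutive vacant sites at time $t$ and is vacant at time $t+1$.

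For the third event, choose $cM$ subintervals of length $b$ at mutual distances greater than $2r(k+1)$. Given $X_{t-k}$, their states at times $t$ and $t+1$ are independent. By (A), the event has probability at most $T(1-\kappa)^{cM}\le\eta$.

Suppose that none of the three occurs and that $d_k\le3L$. If $d_t>r$ at all these steps, then $d_{k+T}\le3L-T+L/2<0$, which is impossible. So there is a last such step $s$ with $d_s\le r$.

If $X_s$ has an edge in $[-M,M]$, the step is eligible for $m=L/4$, and hence $d_{s+1}<r+L/4$. Otherwise $[-M,M]$ contains a particle but no edge. It then contains no $2r$ consecutive vacant sites, and hence $d_{s+1}\le M$. In both cases $d_{s+1}\le L/2$. The remaining steps add at most the total delay, so $d_{k+T}\le L$. ∎

The last lemma is the standard contour estimate [6, 9], in the form we need.

**Lemma 5.** *Let each site of $\mathbb Z_+^2\setminus\{(0,0)\}$ be good or bad. Suppose that every finite set $A$ is entirely bad with probability at most $\beta^{|A|}$, where $\beta$ is small. Then for each $n$, except with probability $C\beta^{1/4}$, a path with steps $(1,0)$ and $(0,1)$ leads from $(0,0)$ to $(n,n)$ through good sites.*

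*Proof.* Let $W\subset[0,n]^2$ be the set of sites reached, and suppose $(n,n)\notin W$. By planar duality, a self-avoiding dual path crosses the square from its bottom or right side to its left or top side. It has $W$ on its left and unreached sites on its right.

The second coordinate minus the first is negative at the start of this path and positive at its end. So at least half of its $m$ steps go up or to the left. Each such step has a bad site on its right, and each site serves at most two of them. The path thus determines at least $m/4$ bad sites. It starts within distance $m$ of one of the corners $(0,0)$ and $(n,n)$, which leaves at most $2m$ starting points. The probability is at most $\sum_{m\ge1}2m\,3^m\beta^{m/4}$. ∎

*Proof of the Proposition.* Give the site $(u,u')\in\mathbb Z_+^2$ the level $n=u+u'$ and the center $2L(u-u')$. For $n\geq1$, call it bad if there is a particle within $3L$ of its center at time $k+(n-1)T$, but none within $L$ at time $k+nT$.

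Given the history up to time $(n-1)T$, this event has probability at most $C\eta^{4/5}$ by Lemma 4. It then depends only on variables within distance $(3+8r)L$ of the center. The events of levels at most $n-2$ belong to that history. Divide the sites into classes according to $n\bmod2$ and $(u-u')\bmod(8r+4)$. Conditioning level by level in the largest class of $A$ verifies the hypothesis of Lemma 5, with
$$\beta=(C\eta^{4/5})^{1/(16r+8)}.$$

Deleting all initial particles at negative sites does not change $X_k$ on $[-rk,\infty)$. So (E), applied $k$ times to the leftmost particle, gives $d_k\le rk\le L$ except with probability $k\eta$. If this holds, then along a good path each site of level $n$ has a particle within $L$ of its center at time $k+nT$. Lemma 5 now gives $P(d_{k+2nT}\le L)\ge1-\eta^c$ for every $n$. Finally, $d_{k+2nT}\le L$ implies $d_t\le L+2rT$ at the preceding $2T$ times. ∎

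The Proposition gives survival from a finite configuration, by placing the origin at its leftmost particle. It also gives persistence. A shift-invariant law of full support gives the required initial pattern some probability $\pi>0$, and then shift invariance yields $\rho_t\ge c\pi\kappa^2$.

### Spreading rules

*Proof of Theorem 1.* The configurations with leftmost particle at $0$ form a compact set. For each $t$, the condition in the definition of spreading is open. So we can always take $t\le t_0$, and the particle lies at a site $\le(v-\delta)t$, for some fixed $t_0$ and $\delta>0$.

By iteration, the leftmost particle of $F^nx$ lies at a site $\le(v-\delta)n+C$. The symmetric bound holds for rightmost particles. Fix $n$ so large that these bounds are at most $vn-2$ and at least $vn+2$, and put $h=\lfloor vn\rfloor$.

Take as one step of the process $n$ updates followed by a translation by $-h$. Its range is $r=nr_0+|h|$, where $r_0$ is the radius of $F$. The outcome on the $r$ sites beyond an edge does not depend on anything past the $2r$ vacant sites of that edge. Without errors it contains a particle, and only boundedly many updates affect it. So (E) holds with $\eta=C\varepsilon$.

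The last update of a step makes $2r$ given sites vacant with probability at least $\kappa=\exp(-2r\varepsilon^{-1/6})$. So (A) holds with $k=1$ and $b=2r$. For small $\varepsilon$ we have $\exp(-\eta^{-1/5})\le\kappa\le\eta$, and the Proposition applies. Times that are not multiples of $n$ are covered by $\rho_{t+1}\le(2r_0+1)\rho_t$. ∎

### Elementary rules

For Theorem 2 we must verify (A) when the noise may act on one word only. Let $f$ have type I or II, and let $w$ be an edge word. Write $F$ for the CA of $f$, and $F'$ for the CA obtained by changing $f(w)$ to $0$.

**Lemma 6.** *There is $m\ge3$ with the following property. For every $x$ there is a composition $G$ of three maps from $\{F,F'\}$ such that $Gx$ vanishes on $[1,m]$, or $FGx$ has a particle in $[1,m]$.*

*Proof.* Call $y$ *doomed* if it avoids $00$ and $Fy=0$. If an interval contains both a particle and $00$, then $F$ produces a particle in it. So if the lemma fails, compactness gives an $x$ for which all eight configurations $Gx$ are doomed.

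Such $x$ form a closed shift-invariant set. By passing to a minimal subset we may take $x$ *recurrent*, meaning that each of its words occurs infinitely often in both directions. Both $F$ and $F'$ preserve recurrence. Let $D_0$ be the set of recurrent doomed configurations. Let $D_{j+1}$ be the set of recurrent $x$ with $Fx,F'x\in D_j$. We must show that $D_3$ is empty.

Below, $(u)$ denotes the periodic configuration with period $u$, up to a shift. We use three facts.

- No $D_j$ contains $(0)$, and no $D_j$ with $j\ge1$ contains $(1)$.
- If $D_j$ lies in one periodic shift orbit, then every $x\in D_{j+1}$ avoids $w$. Indeed $F'x\le Fx$, and both have the same period and density, so they are equal.
- A nonconstant recurrent configuration avoiding $00$ consists of finite *blocks* of ones separated by single zeros. The map $F$ replaces each zero by $f(101)$, a block $1$ by $f(010)$, and a block $1^n$ with $n\ge2$ by $f(011)f(111)^{n-2}f(110)$.

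For type I we may assume $w=001$, by reflection. A nonzero recurrent configuration that avoids $001$ also avoids $00$.

*Type I with $f(101)=1$.* Here $D_0\subset\{(1)\}$, and we may assume $f(111)=0$. Elements of $D_1$ avoid $00$, and their blocks have length 1 or 2. Length 1 requires $f(010)=1$, and length 2 requires $f(011)=f(110)=1$. There are three cases.

1. *$f(011)$ and $f(110)$ are not both $1$.* Then $D_1\subset\{(01)\}$, and we may assume $f(010)=1$. An element of $D_2$ avoids $00$, and the image of each block begins and ends with $0$. So its blocks have length $n\geq2$ and image $0^n$, which does not occur in $(01)$. Thus $D_2=\emptyset$.

2. *Rule 126.* The word $010$ has no preimage under this rule. So $x\in D_2$ has $Fx=(011)$, which forces $x=(000111)$. Then $F'x$ contains $00$. Thus $D_2=\emptyset$.

3. *Rule 122.* Here $D_1\subset\{(011)\}$, so $x\in D_2$ avoids $00$. A block of length 2 produces $1111$, and a block longer than 3 produces $00$. Two adjacent blocks of length 1 produce $010$, and two of length 3 produce $111$. Hence $D_2\subset\{(010111)\}$.

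   Now $x\in D_3$ avoids $00$, and the zeros of $Fx=(010111)$ are the centers of its blocks of length 1 or 3. Each of these zeros is at distance 2 from another, so all those blocks have length 1. Two of them at distance 4 force $10101$ in $x$, which produces a further zero between them. Thus $D_3=\emptyset$.

*Type I with $f(101)=0$.* Let $x\in D_1$, and suppose first that $x$ avoids $00$. Its zeros remain zeros, so the image of each block begins and ends with $1$. If all blocks have length 1, then $Fx=x$ is not doomed. Otherwise $f(011)=f(110)=1$. The doomed configuration $Fx$ then avoids $11$, so it is $(01)$ and $f(010)=0$. All blocks must now have length 3, with $f(111)=0$. So $f$ is rule 90 and $x=(0111)$.

Suppose next that $x$ contains $00$. It avoids $000$, since $0001$ produces $00$ under $F'$. Consider any occurrence of $1001u$ in $x$, where $u$ is one symbol. On the three sites of its subword $001$, the configuration $Fx$ reads $1,1,f(01u)$, and $F'x$ reads $1,0,f(01u)$. Hence $f(01u)=1$, and then $f(111)=0$.

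If $Fx\ne(1)$, it contains $011$ and $110$. If $Fx=(1)$, then $F'x$ contains both words, since its zeros are at least 3 apart. In either case $f(011)=f(110)=0$. So $u=0$ and $f$ is rule 22. Its doomed configurations avoid $010$, so the next symbol of $F'x$ is $1$. This means that $1001$ is always followed by $00$ in $x$. Hence $x=(001)$.

For both rules $D_1$ lies in one periodic orbit, so any $x\in D_2$ avoids $00$. For rule 90 the block images must be $10^{n-2}1$ between zeros, and none of these occurs in $(0111)$. For rule 22 each $1$ of $Fx=(001)$ comes from $010$, so $x$ contains $010010$. Thus $D_2=\emptyset$.

*Type II.* A doomed configuration avoids $10$. So $D_0\subset\{(1)\}$, and we may assume $f(111)=0$. Elements of $D_1$ avoid $00$, $111$ and $w$, and they require $f(101)=1$. This leaves two rules.

1. *Rule 102.* Here $D_1\subset\{(01)\}$, and we may assume $w\ne010$. The only preimage of $(01)$ is $(0011)$, which contains $w$. Thus $D_2=\emptyset$.

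2. *Rule 110.* If $x\in D_2$, then $Fx$ avoids $00$ and $111$. So $x$ avoids $101$, $1000$, $1111$ and $00110$, and it is a concatenation of the words $100$ and $11100$. The center of each edge word in $x$ is then adjacent to the center of a word $100$. As $F'x$ avoids $00$, it follows that $x$ avoids $w$.

   So either $w=010$, $x=(11100)$ and $Fx=(10101)$, or $w=110$, $x=(100)$ and $Fx=(101)$. In both cases $Fx$ contains $w$. Thus $D_2=\emptyset$. ∎

*Proof of the last part of Theorem 2.* By reflection we may assume that $f$ has type I or II. If $\eta=0$, the leftmost particle always produces a particle, and survival is certain. Otherwise choose an edge word $w$ with $1-p(w)=\eta$.

To move into a frame between the two edges, define a process $Y$ of range $r=3$ by
$$P(Y_{t+1}(j)=1\mid Y_t)=p\big(Y_t(j-3),Y_t(j-1),Y_t(j+1)\big).$$
The sequences $i\mapsto Y_t(2i+t)$ and $i\mapsto Y_t(2i+t+1)$ are independent copies of the process with rule $p$. With probability at least $1-\eta$, a left edge $z$ of $Y$ produces a particle at $z-1$. With the same bound, a right edge produces one at $z+3$ in type I and at $z+1$ in type II. This is (E).

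If $p$ is close enough to $f$, each update takes the value prescribed by $F$ with probability at least $\eta$, and the same is true for $F'$. In each copy, at most $4(m+6)$ prescribed updates realize the alternative of Lemma 6. Then either both copies vanish on $[1,m]$ at time 3, or one has a particle there at time 4. So (A) holds for $Y$ with
$$k=3,\qquad b=2m+5,\qquad\kappa=\eta^{8(m+6)}.$$

Apply the Proposition with the second copy empty. With probability at least $1-\eta^c$, the first copy has a particle within $C\kappa^{-2}$ of $-t/2$ at time $t$. Survival and persistence follow as before. ∎

### Extinction and the classification

The next bound is a known fact about oriented percolation (see the discussion of rule 254 in [4]). We include the short proof.

**Lemma 7.** *A characteristic function with all values at most $\frac12$ is extinct.*

*Proof.* Declare space-time sites open independently with probability $\frac12$, and couple so that particles appear only on open sites. If $X_t(0)=1$, an open path of $t$ sites runs backward in time from $(0,t)$, with spatial steps in $\{-1,0,1\}$.

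Let $R_s$ be the rightmost site reached by such paths in $s$ steps from $(-\infty,0]$. We have $R_{s+1}\le R_s+1-\Gamma_s$. Here $\Gamma_s$ counts the closed sites in the next row before the first open one, going left from $R_s+1$, so $E\Gamma_s=1$. For $s=1$ the inequality is strict with positive probability, because the three sites to the left of $R_1$ may all be unreached. Hence $ER_2<0$.

Filling in all sites to the left of the maximum every two steps dominates $R_{2n}$ by a sum of $n$ independent copies of $R_2\le2$. So $P(R_{2n}\ge0)$ decays exponentially. A path from $0$ ends at a site $\geq0$ or $\leq0$, and symmetry completes the proof. ∎

*Proof of Theorem 3.* Lemma 7 covers $\lambda\le\frac12$. Persistence for $f\in\mathcal S$ has been proved. Rules 216 and 248 are the reflections of 202 and 234.

*Rules 202 and 234.* We show that every $p$ within a small distance $\varepsilon$ of either rule is persistent. Say that $x$ has a pair at $j$ if $x_j=x_{j+1}=1$. Under both rules pairs are permanent, $f(001)=1$ and $f(010)=0$.

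Within two steps, a pair at $j$ yields a pair at $j-1$ or $j-3$. This is immediate unless the three sites to the left of $j$ read $010$. In that case site $j-2$ is vacant one step later, and the immediate case applies. So a pair in $I_u=\{-3u,-3u+1,-3u+2\}$ yields pairs in both $I_u$ and $I_{u+1}$ after six exact steps.

Couple the process so that errors occur only at independent marks of probability $\varepsilon$. Call $(u,u')$, of level $n=u+u'$, bad if there is a mark within distance 9 of $-3u$ during the steps $6(n-1),\dots,6n-1$. Lemma 5 applies with $\beta=(C\varepsilon)^{1/7}$. A pair at $0$ therefore yields a pair in $I_n$ at time $12n$ with probability at least $\frac12$. Together with $\rho_{t+1}\le3\rho_t$, this gives persistence.

*The extinct rules.* Put $\varepsilon=1-\lambda$. One step of $\lambda f$ applies $F$ and then deletes each particle independently with probability $\varepsilon$. If $f(001)=f(100)=0$, two adjacent vacant sites stay vacant forever, so $a_t\le(1-\varepsilon^2)^t$. This covers 32 rules.

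For the other rules outside $\mathcal S$ we may assume $f(001)=1$ and $f(100)=0$. In estimating $a_t$ we may also assume that $X_0$ vanishes outside $[-t,t]$. There are three cases.

1. *$f(110)=0$* (16 rules). Let $K(x)$ be the least number of dominoes $\{j,j+1\}$ that cover the particles of $x$. It is the sum of $\lceil n/2\rceil$ over the lengths $n$ of the maximal runs of ones. A minimal cover can be chosen to include the right neighbor of every isolated particle. Now $Fx(i)=1$ requires that $x_{i+1}=1$ or that $i$ is an isolated particle. So this cover, shifted one site to the left, covers $Fx$, and $K(Fx)\le K(x)$. Each domino is emptied with probability at least $\varepsilon^2$. Hence $a_t\le EK(X_t)\le(2t+1)(1-\varepsilon^2)^t$.

2. *$f(110)=1$ and $f(010)=f(011)=0$* (4 rules). Here $f\le f_{226}=x_{i-1}x_i+(1-x_i)x_{i+1}$. Summing over $i$ shows that rule 226 conserves the number of particles. Hence $a_t\le(2t+1)(1-\varepsilon)^t$.

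3. *$f(110)=f(011)=1$ and $f(010)=0$.* These are rules 74, 106, 202 and 234, so only 74 remains. It gives $1$ exactly on $001$, $011$ and $110$. Each run of at least two ones in $Fx$ comes from the consecutive words $(001,011)$, $(011,110)$ or $(001,011,110)$. Deleting the site that saw $011$ leaves no pair in that run, and no deletion leaves two such runs. So the expected number of words $011$ shrinks by a factor $1-\varepsilon$ or less at each step. Once there is no pair, none appears, and a particle at $i$ needs a parent at $i+1$. Hence $a_{2t}\le(4t+2)(1-\varepsilon)^t$.

With reflections this makes $32+2(16+4+1)=74$ extinct rules. ∎

*Proof of the equivalences in Theorem 2.* Rules of types I and II are spreading with $v=-\frac12$, so (a) implies (b). Theorem 1 shows that (b) implies (c). We have proved that (a) implies (d), and (d) plainly implies (c).

Finally, suppose $f\notin\mathcal S$. For the 74 extinct rules, a single particle has descendants at time $t$ with probability at most $(2t+1)a_t\to0$. Rules 106, 120, 202, 216, 234 and 248 merely translate a single particle, so it is eventually deleted. Thus (c) fails. ∎

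Between the two regimes there is always a mixture with long transients.

**Corollary.** *Let $g$ be extinct, let $f$ be one of the 52 rules of Theorem 3, and put $p_\lambda=(1-\lambda)g+\lambda f$. Then $p_\lambda$ is persistent for all $\lambda<1$ close to $1$. There is $\lambda_*\in(0,1)$ such that $p_\lambda$ is extinct for $\lambda<\lambda_*$, while at $\lambda_*$*
$$a_t\ge\frac1{3t}\qquad\text{for every }t\ge1.$$

*Proof.* We have $g(001)<1$ and $g(100)<1$, since otherwise $a_t=1$ for all $t$. So $\eta>0$ in Theorem 2, which gives persistence for $f\in\mathcal S$. The other four rules were treated in the proof of Theorem 3.

The rest is a standard finite-size argument. Cut $\mathbb Z$ into intervals of length $T$. An interval occupied at time $(n+1)T$ requires one of three intervals to be occupied at time $nT$. Counting chains of intervals gives $a_{nT}\le(3Ta_T)^n$. As $a_t$ is nonincreasing, a rule is extinct exactly when $3Ta_T<1$ for some $T$. Since $a_T$ is continuous in the rule, this is an open condition. Take $\lambda_*$ to be the least $\lambda$ at which it fails. ∎

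## 3 Discussion

These results determine when the characteristic representation of [2] collapses to rule 0. Form the characteristic function $\tilde f^{(t)}$ as in [2], with a mixture $p$ in place of the original rule. Its eight values lie in $[0,1]$ and have mean $\rho_{t+1}$. The coefficient of rule 0 therefore satisfies
$$1-8\rho_{t+1}\le f_0\bullet\tilde f^{(t)}=\prod_{i=0}^7\big(1-\tilde f^{(t)}(i)\big)\le(1-\rho_{t+1})^8.$$
It tends to $1$ exponentially fast for an extinct mixture, and it stays away from $1$ for a persistent one.

The examples of [2] can now be placed. The function $\frac12f_4+\frac12f_{90}$ was offered there as an imitation of Class IV. All its values are at most $\frac12$, so by Lemma 7 its patterns are transients. By the Corollary, the family $(1-\lambda)f_4+\lambda f_{90}$ has a critical point in $(\frac12,1)$, where $a_t$ decays no faster than $1/(3t)$, and it is persistent for $\lambda<1$ near $1$. This is a rigorous form of the "edge of chaos" between a Class II and a Class III rule.

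By Theorem 2, the families $(1-\lambda)f_{232}+\lambda f_{90}$ and $(1-\lambda)f_{46}+\lambda f_{110}$ of [2] are also persistent for $\lambda<1$ near $1$. So is the mixture of rules 60 and 102 near either end, where positive density was observed numerically in [5].

Every rule in Fatès's list, as reproduced in [4], is among the 52 rules of Theorem 3. Up to reflection, the only one of the 52 absent from that printed list is 222. The mean-field approximation of [4] also predicts transitions for rules 6, 14, 38, 46, 108, 134, 142, 166, 174, 232 and 236. Theorem 3 shows that these do not occur.

Several questions remain open. We do not know whether $\lambda f_{106}$, or its reflection $\lambda f_{120}$, is persistent for some $\lambda<1$. We have not shown that each family has only one transition. Our neighborhoods of the deterministic rules are not explicit, so the equal mixture of rules 232 and 90 is undecided. Theorem 1 already covers rules with five or more neighbors, and the natural next step is to remove its lower bound on the deletion probability, as Lemma 6 does for three.
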